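\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\clr}{\mathcal R}
\newcommand{\cll}{\mathcal L}
\newcommand{\cln}{\mathcal N}
\newcommand{\clc}{\mathcal C}
\newcommand{\clf}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}

\title[Extinction rates and limits of QSD]{Extinction Rates and Limits of Quasi-Stationary Distributions of Small Noise Stochastic Dynamical Systems with General Recurrence}
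\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Markov chains that describe $d$ interacting populations of size of order $N$, are absorbed when one population dies out, and follow an ordinary differential equation as $N\to\infty$. Budhiraja, Fraiman and Waterbury proved that the quasi-stationary distributions (QSD) concentrate on interior attractors and that extinction takes at least exponentially long. They assumed a repelling boundary and finitely many chain recurrence classes, each with a dense orbit. We replace these hypotheses by one weaker condition, which holds for every Lipschitz drift when $d\le2$ and for every analytic drift when $d=3$. If escape to infinity is no cheaper than extinction, as is the case for Binomial-Poisson models, we also find the exact exponential rate of extinction, show that the QSD select the deepest attractors, and prove large deviation bounds for the QSD. For every $d\ge3$ we show by an example that our condition cannot be dropped: the QSD may converge to a point outside all quasiattractors, and the rate of extinction may fail to exist.
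\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Markov chains $X^N$ that record the densities of $d$ interacting types in a population of size of order $N$. The chain lives in the positive orthant and is absorbed by the boundary when a type is lost. For large $N$ it follows an ordinary differential equation $\dot\varphi=G(\varphi)$ over bounded time intervals. Over longer times, but before extinction, it is described by a quasi-stationary distribution (QSD) $\mu_N$. Let $\lambda_N$ be the probability, under $\mu_N$, of surviving for one unit of macroscopic time. We ask where $\mu_N$ puts its mass as $N\to\infty$, and how small $1-\lambda_N$ is.

Our starting point is the theorem of Budhiraja, Fraiman and Waterbury \cite[Theorem 2.1]{BFW}, which builds on work of Faure and Schreiber \cite{FS}, Marmet \cite{Marmet} and Kifer \cite{Kifer}. They assume that the flow has finitely many interior chain recurrence classes, that each class contains a dense orbit, and that the boundary repels. They conclude that limit points of $\mu_N$ are invariant measures carried by the interior attractors, and that $1-\lambda_N\le e^{-cN}$ for some $c>0$. This leaves open the best value of $c$, the choice among the attractors, and the need for the hypotheses on the flow. The boundary hypothesis, for example, requires each type to grow when rare whatever the densities of the others. It thus excludes Allee effects and predators that depend on their prey.

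Our first main result (Theorem \ref{thm:main}) addresses these three points. We remove the boundary hypothesis. Of the recurrent set we ask only that it have zero length for the symmetrized quasipotential. This is no restriction when $d\le2$, and when $d=3$ it restricts only the set of equilibria (Proposition \ref{prop:null}). Under this condition we recover the conclusions of \cite{BFW}, with quasiattractors in place of attractors. We also construct from the quasipotential a \emph{depth function} $D$. If escape to infinity is no cheaper than extinction, then
\[
\lim_{N\to\infty}-\frac1N\log(1-\lambda_N)=\max D,
\]
and $\mu_N$ concentrates exponentially fast on the set where $D$ is maximal. Our second result (Theorem \ref{thm:bp}) applies all of this to the Binomial-Poisson models of \cite{BFW}. The third (Theorem \ref{thm:example}) is a counterexample in each dimension $d\ge3$. Thus Theorem \ref{thm:main} holds with no hypothesis on recurrence if and only if $d\le2$.

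Exact rates were known in several other settings. For one type, sharp asymptotics for birth and death processes appear in \cite{CCM1} and, with an Allee effect, in \cite{HYZ}; a large deviation principle for QSD of one-dimensional diffusions is proved in \cite{QSY}. For several types and a single attracting equilibrium, \cite{CCM2} bounds the extinction time between two exponentials, and \cite{CMM} analyzes exits from interior regions. For nondegenerate diffusions with finitely many recurrence classes, Freidlin and Wentzell \cite[Chapter 6]{FW} express the exponents of invariant measures, exit times and principal eigenvalues through graphs; see \cite{JWZZ,GH} for recent work on invariant measures. When there are finitely many classes, our formula for $D$ is a graph formula of their kind. We know of no earlier result giving the rate in several dimensions with infinitely many classes.

\subsection{Approach and Proof Idea}

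The method of \cite{FW} reduces the process to a chain on the recurrence classes, and its errors grow with the number of classes. We argue by compactness and uniqueness instead. Along a subsequence, $\mu_N$ has a rate function $W$. Whenever the recurrent set is split into two closed pieces, the probability fluxes between the pieces nearly cancel, and this gives inequalities for $W$. A comparison principle then relates $W$ to $D$. To compare two functions, we split the recurrent set at a level that their difference does not attain on it. The zero length condition provides such levels.

Several ingredients come from elsewhere. The finite time large deviation bounds are those of \cite{BFW,DE}. On a finite graph, our flux condition is the max-balancing condition of Schneider and Schneider \cite{SS}. The zero length condition is the analog of a condition on the Mather quotient in weak KAM theory. It was studied by Fathi, Figalli and Rifford \cite{FFR}, who also related it to chain recurrence, and our proof of Proposition \ref{prop:null} adapts their argument to Lipschitz drifts. The counterexample is built from a function of Whitney \cite{Whitney}.

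\subsection{Organization}

Section \ref{sec:res} contains the model, the assumptions and the results. Section \ref{sec:ld} collects large deviation estimates, Section \ref{sec:qp} relates the quasipotential to the flow, and Section \ref{sec:depth} constructs $D$. The flux inequalities are derived in Section \ref{sec:qsd}. The three theorems are proved in Sections \ref{sec:main}, \ref{sec:bp} and \ref{sec:example}.

\subsection{Notation}

We write $\Delta=[0,\infty)^d$, $\Delta^o=(0,\infty)^d$ and $\partial\Delta=\Delta\setminus\Delta^o$. The intersections of $\Delta$ and $\Delta^o$ with $N^{-1}\Z^d$ are $\Delta_N$ and $\Delta_N^o$. A \emph{box} is a set $[1/n,n]^d$ with $n\ge2$. The open $r$-neighborhood of $A$ in $\Delta$ is $\cln^r(A)$, open balls are written $B_r(x)$, and $\one=(1,\dots,1)$. For a path $\phi$ we put $\|\phi\|_T=\sup_{t\le T}\|\phi(t)\|$. By convention $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$.

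\section{Statement of results}\label{sec:res}

\subsection{The model}

As in \cite{BFW}, $\{X^N_k\}_{k\ge0}$ is a Markov chain on $\Delta_N$ for which $\partial\Delta$ is absorbing. Given $X_k^N=x$, the vector $N(X^N_{k+1}-x)\in\Z^d$ has law $\theta^N(\cdot|x)$. Let $\tau^N$ be the hitting time of $\partial\Delta$, and let $\hat X^N$ be the piecewise linear path with $\hat X^N(k/N)=X_k^N$.

\begin{defn}
A probability measure $\mu_N$ on $\Delta_N^o$ is a \emph{QSD} if, for some $q_N\in[0,1)$,
\begin{equation}\label{eq:qsd}
\PP_{\mu_N}(X_1^N=y)=(1-q_N)\mu_N(y),\qquad y\in\Delta_N^o.
\end{equation}
\end{defn}

We put $\lambda_N=(1-q_N)^N$. Then $q_N\le1-\lambda_N\le Nq_N$ and $\EE_{\mu_N}\tau^N=1/q_N$.

\subsection{Definitions and Assumptions}

Our assumption on the noise is \cite[Assumption 3]{BFW}.

\begin{assumption}\label{as:noise}
The functions $H^N(x,\zeta)=\log\int e^{\langle\zeta,y\rangle}\theta^N(dy|x)$ are finite on $\Delta_N^o\times\R^d$. There are probability measures $\theta(\cdot|x)$ on $\R^d$, weakly continuous in $x\in\Delta^o$, whose supports have convex hull $\R^d$. With $H(x,\zeta)=\log\int e^{\langle\zeta,y\rangle}\theta(dy|x)$, we have for every box $K$ and $\zeta\in\R^d$
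\[
\sup_{x\in K}H(x,\zeta)<\infty,\qquad \lim_{N\to\infty}\sup_{x\in K\cap\Delta_N}|H^N(x,\zeta)-H(x,\zeta)|=0.
\]
\end{assumption}

\begin{assumption}\label{as:drift}
The drift $G(x)=\int y\,\theta(dy|x)$ is locally Lipschitz on $\Delta^o$. For some $M$, we have $\langle x,G(x)\rangle<0$ whenever $x\in\Delta^o$ and $\|x\|\ge M$.
\end{assumption}

The next assumption is \cite[Assumption 4]{BFW} with time horizon one.

\begin{assumption}\label{as:abs}
Any state in $\Delta_N^o$ can be reached from any other. For each $\eps>0$ there is an open neighborhood $U_\eps$ of $\partial\Delta$ in $\Delta$ such that, for all large $N$,
\[
\PP_x(\tau^N\le N)\ge e^{-\eps N},\qquad x\in U_\eps\cap\Delta_N.
\]
\end{assumption}

Let $\varphi_t$ be the flow of $G$, defined for as long as the orbit stays in $\Delta^o$. A point $x$ is \emph{recurrent} if its forward orbit is relatively compact in $\Delta^o$ and $x$ lies in its own $\omega$-limit set. We denote by $\clr$ the closure in $\Delta^o$ of the set of recurrent points.

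\begin{defn}
An \emph{attractor} is a nonempty compact invariant set $\Lambda\subset\Delta^o$ with a neighborhood $O$ such that $\sup_{x\in O}\dist(\varphi_t(x),\Lambda)\to0$ as $t\to\infty$. We write $x\leadsto y$ if, for all $\delta,T>0$, there are $n\ge1$, points $x=\xi_0,\dots,\xi_n=y$ in $\Delta^o$ and times $T_i\ge T$ with $\|\varphi_{T_i}(\xi_i)-\xi_{i+1}\|<\delta$. A \emph{quasiattractor} is a nonempty intersection $Q$ of attractors such that $x\leadsto y$ for all $x,y\in Q$.
\end{defn}

If $x$ lies in an attractor and $x\leadsto y$, then $y$ lies in that attractor. Hence a quasiattractor is a maximal chain recurrence class, which is the meaning of the term in \cite{BFW}.

Let $L(x,\beta)=\sup_\zeta\{\langle\zeta,\beta\rangle-H(x,\zeta)\}$. The \emph{cost} of a path $\phi:[0,T]\to\Delta^o$ is $S_T(\phi)=\int_0^TL(\phi,\dot\phi)\,dt$ if $\phi$ is absolutely continuous, and $\infty$ otherwise. The \emph{quasipotential} $V(x,y)$ is the infimum of the costs of paths from $x$ to $y$, of any duration. For a set $B$ we put $V(x,B)=\inf_{y\in B}V(x,y)$. We add a symbol $\dagger$ and define
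\[
V_K(x)=V(x,\Delta^o\setminus K),\qquad V(x,\dagger)=\sup_{K\text{ a box}}V_K(x),\qquad V_\partial(x)=\inf_{z\in\partial\Delta}\liminf_{y\to z}V(x,y).
\]
Thus $V_\partial(x)$ is the cost of reaching the boundary, while $V(x,\dagger)\le V_\partial(x)$ is the cost of reaching the boundary or infinity. The function $\rho(x,y)=V(x,y)+V(y,x)$ is a pseudometric. The relation $\rho=0$ divides $\clr$ into \emph{classes}.

\begin{assumption}\label{as:null}
The set $\clr$ has zero length for $\rho$. That is, for every $\eps>0$ it can be covered by countably many sets whose $\rho$-diameters have sum less than $\eps$.
\end{assumption}

\begin{proposition}\label{prop:null}
Under Assumptions \ref{as:noise} and \ref{as:drift}, each of the following implies Assumption \ref{as:null}.
\begin{enumerate}[(a)]
\item There are at most countably many classes. This is so if countably many $\omega$-limit sets cover $\clr$.
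\item $d\le2$.
\item $d=3$, and countably many Lipschitz images of $[0,1]^2$ cover the zeros of $G$. This is so if $G$ has at most countably many zeros or is real analytic.
\end{enumerate}
\end{proposition}

We now define the depth function. Let $Z\subset\clr$ be finite. For $E\subset Z$, let $m_Z(E)$ be the minimum of $\sum_{x\in E}V(x,g(x))$ over all maps $g:E\to Z\cup\{\dagger\}$ without periodic points. For $y\in Z$ and $z\in\Delta^o$ put
\begin{equation}\label{eq:DZ}
d_Z(y)=m_Z(Z)-m_Z(Z\setminus\{y\}),\qquad D_Z(z)=\max\Big\{0,\ \max_{y\in Z}\,[d_Z(y)-V(y,z)]\Big\}.
\end{equation}

\begin{proposition}\label{prop:depth}
Suppose that Assumptions \ref{as:noise}--\ref{as:null} hold. There is a continuous function $D:\Delta\to[0,\infty)$, which vanishes on $\partial\Delta$ and attains its maximum, with the following property. If $Z_n\subset\clr$ are finite and $\dist(x,Z_n)\to0$ for every $x\in\clr$, then $D_{Z_n}\to D$ locally uniformly on $\Delta^o$. If a finite set $Z\subset\clr$ meets every class, then $D=D_Z$.
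\end{proposition}

We put $\Gamma=\max D$. For instance, if $\clr$ is a single class containing $x$, then $\Gamma=V(x,\dagger)$ and $D=(\Gamma-V(x,\cdot))^+$.

\subsection{Main results}

The assumptions above say little about the chain far from the origin. For the exact rate we therefore use the condition
\begin{equation}\label{eq:inf}
V(x,\dagger)=V_\partial(x)\quad\text{for all }x\in\clr.
\end{equation}
It holds, in particular, if $V(x,y)\to\infty$ as $\|y\|\to\infty$.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:noise}--\ref{as:null} hold, and let $\{\mu_N\}$ be a sequence of QSD that is tight on $\Delta$.
\begin{enumerate}[(a)]
\item We have $\liminf_N-\frac1N\log(1-\lambda_N)\ge\Gamma$. Moreover, $\Gamma>0$ if and only if the flow has an attractor.
\item If $\Gamma>0$, every weak limit point of $\{\mu_N\}$ is invariant under the flow, and every point of its support lies in a quasiattractor.
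\item If $\Gamma=0$ or \eqref{eq:inf} holds, then
\[
\lim_{N\to\infty}-\frac1N\log(1-\lambda_N)=\lim_{N\to\infty}\frac1N\log\EE_{\mu_N}\tau^N=\Gamma,
\]
and for every compact $C\subset\Delta$
\[
\limsup_{N\to\infty}\frac1N\log\mu_N(C)\le-\inf_C(\Gamma-D).
\]
In particular, every limit point is supported on $\{D=\Gamma\}$.
\item Suppose that $\Gamma>0$, that \eqref{eq:inf} holds, and that $\{D=\Gamma\}$ lies in one connected component $\Omega$ of $\{D>0\}$. Then for every open $O\subset\Omega$
\[
\liminf_{N\to\infty}\frac1N\log\mu_N(O)\ge-\inf_O(\Gamma-D).
\]
\end{enumerate}
\end{theorem}

Parts (a) and (b) contain \cite[Theorem 2.1]{BFW}. Indeed, the drift in the law of large numbers assumed there must be the mean of $\theta$, by Theorem \ref{thm:ld} below. Parts (a) and (b) of Assumption 2 of \cite{BFW} give case (a) of Proposition \ref{prop:null}, and parts (c) and (e) give an attractor and our Assumption \ref{as:drift}.

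In the \emph{Binomial-Poisson model} with birth function $F:\Delta\to[0,\infty)^d$, the measure $\theta^N(\cdot|x)$ has independent coordinates. The $i$th is a Poisson variable with mean $F_i(x)$ minus an independent Binomial$(Nx_i,1/N)$ variable. Here $G(x)=F(x)-x$.

\begin{theorem}\label{thm:bp}
Let $F$ be bounded and Lipschitz, with $F_i>0$ on $\Delta^o$ and $F_i=0$ on $\{x_i=0\}$ for each $i$. Then the Binomial-Poisson model satisfies Assumptions \ref{as:noise}--\ref{as:abs} and \eqref{eq:inf}, and it has a tight sequence of QSD $\{\mu_N\}_{N\ge2}$. Hence, under Assumption \ref{as:null}, and always when $d\le2$, Theorem \ref{thm:main} applies to every tight sequence of its QSD.
\end{theorem}

\begin{theorem}\label{thm:example}
Let $d\ge3$. There are $F$ as in Theorem \ref{thm:bp} and functions $F^N\to F$ uniformly, such that the Binomial-Poisson chains $X^N$ with birth functions $F^N$ satisfy Assumptions \ref{as:noise}--\ref{as:abs} and \eqref{eq:inf}, and have a tight sequence of QSD for which:
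\begin{enumerate}[(a)]
\item $\mu_{2N}\to\delta_p$, where $p\in\Delta^o$ lies in no quasiattractor, although the flow has an attractor;
\item $\frac1N\log(1-\lambda_N)$ does not converge.
\end{enumerate}
\end{theorem}

We do not know whether such an example exists with $F^N=F$ for all $N$, or with a smooth drift.

\section{Large Deviation Estimates}\label{sec:ld}

Assumptions \ref{as:noise} and \ref{as:drift} are in force in Sections \ref{sec:ld}--\ref{sec:main}. Assumption \ref{as:abs} is in force there too, except in the proof of Proposition \ref{prop:null}, which does not use it. Assumption \ref{as:null} is used only where it is mentioned.

By Assumption \ref{as:noise}, $H$ and its derivatives in $\zeta$ are jointly continuous, and the Hessian in $\zeta$ is positive definite. Also $L\ge0$, with $L(x,\beta)=0$ exactly when $\beta=G(x)$.

Fix a box $K$, and let $\pi_K$ be the nearest point projection onto it. Let $\tilde X^N$ be the linear interpolation of the chain on $N^{-1}\Z^d$ that uses, at $x$, the increment law $\theta^N(\cdot|x')$, where $x'$ is the point of $K\cap\Delta_N$ nearest to $x$. Started in $K$, the paths $\hat X^N$ and $\tilde X^N$ can be coupled to agree up to and including the first step that leaves $K$. Put $S^K_T(\phi)=\int_0^TL(\pi_K(\phi),\dot\phi)\,dt$. We use the following result, which is \cite[Theorems 4.1, 4.3 and Lemma 4.2]{BFW} and rests on \cite[Theorem 6.7.5]{DE}.

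\begin{theorem}\label{thm:ld}
Under Assumption \ref{as:noise}, $L$ is finite and continuous. Let $T>0$, and let $B\subset\Delta^o$ be a closed ball or a box.
\begin{enumerate}[(a)]
\item For $s<\infty$, the set $\{\phi:\phi(0)\in B,\ S_T^K(\phi)\le s\}$ is compact in $C([0,T]:\R^d)$.
\item Given $s,\delta,\eps>0$, for all large $N$ we have $\PP_x(\|\tilde X^N-\phi\|_T<\delta)\ge e^{-N(S_T^K(\phi)+\eps)}$ whenever $\phi(0)=x\in B\cap\Delta_N$ and $S^K_T(\phi)\le s$.
\item For every closed set $\clf$ of paths,
\[
\limsup_N\frac1N\log\sup_{x\in B\cap\Delta_N}\PP_x(\tilde X^N\in\clf)\le-\inf\{S_T^K(\phi):\phi\in\clf,\ \phi(0)\in B\}.
\]
\end{enumerate}
\end{theorem}

The function $V$ satisfies the triangle inequality and $V(x,\varphi_t(x))=0$ for $t\ge0$. Using segments run at unit speed, we see that it is finite and locally Lipschitz.

\begin{lemma}\label{lem:lower}
Let $x,y\in\Delta^o$, let $O$ be a neighborhood of $y$, and let $\eps>0$. There are $r,T>0$ such that, for all large $N$ and all $x'\in B_r(x)\cap\Delta_N$,
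\[
\PP_{x'}(X^N_{\lfloor NT\rfloor}\in O)\ge e^{-N(V(x,y)+\eps)}.
\]
\end{lemma}

\begin{proof}
Take a path from $x$ to $y$ of cost at most $V(x,y)+\eps/3$. Precede it by the segment from $x'$ to $x$, run in time $r$. For small $r$ this adds at most $\eps/3$ to the cost. The resulting paths lie in a fixed compact subset of the interior of a box. Apply Theorem \ref{thm:ld}(b) with a small $\delta$.
\end{proof}

\begin{lemma}\label{lem:shadow}
Let $C\subset\Delta^o$ be compact, and suppose that the orbits from $C$ exist on $[0,T]$. For each $\delta>0$ there is $c>0$ such that:
\begin{enumerate}[(a)]
\item if $\phi(0)\in C$, $t\le T$ and $S_t(\phi)\le c$, then $\|\phi(t)-\varphi_t(\phi(0))\|<\delta$;
\item for large $N$, $\PP_x(\|\hat X^N-\varphi_\cdot(x)\|_T\ge\delta)\le e^{-cN}$ for all $x\in C\cap\Delta_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
After decreasing $\delta$, choose a box $K$ containing the $2\delta$-neighborhood of these orbits. The set $\clf=\{\phi:\phi(0)\in C,\ \|\phi-\varphi_\cdot(\phi(0))\|_T\ge\delta\}$ is closed. It contains no zero of $S_T^K$, because $G\circ\pi_K$ is Lipschitz. By Theorem \ref{thm:ld}(a), $S_T^K\ge2c$ on $\clf$ for some $c>0$, and Theorem \ref{thm:ld}(c) gives (b). A path violating (a) could be stopped when its deviation first equals $\delta$, and continued along the flow of $G\circ\pi_K$. This would give an element of $\clf$ with $S_T^K\le c$.
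\end{proof}

\begin{lemma}\label{lem:linger}
Let $C\subset\Delta^o\setminus\clr$ be compact. There are $T_0,c>0$ such that no orbit stays in $C$ throughout $[0,T_0]$, and $S_T(\phi)\ge c\lfloor T/T_0\rfloor$ for every path $\phi:[0,T]\to C$.
\end{lemma}

\begin{proof}
If a whole forward orbit stayed in $C$, its $\omega$-limit set would contain a minimal set, and hence a recurrent point. So the decreasing compact sets $\{x:\varphi_t(x)\in C\text{ for }0\le t\le n\}$ have empty intersection, and one of them is empty. This gives $T_0$. By Theorem \ref{thm:ld}(a), the costs of paths $[0,T_0]\to C$ have a positive lower bound.
\end{proof}

The last estimate concerns excursions of unbounded duration.

\begin{lemma}\label{lem:exc}
Let $K$ be a box, and let $O$ be an open subset of $\Delta$ containing $\clr\cup(\Delta\setminus K)$. Put $\sigma=\inf\{k\ge1:X_k^N\in O\}$. Let $O'$ be either $\Delta\setminus K$ or a subset of $O\cap K$. Then for every closed ball $B\subset\Delta^o$
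\[
\limsup_N\frac1N\log\sup_{x\in B\cap K\cap\Delta_N}\PP_x(\sigma<\infty,\ X^N_\sigma\in O')\le-\inf_{x\in B}V(x,O'\cap\Delta^o).
\]
\end{lemma}

\begin{proof}
The paths $\hat X^N$ and $\tilde X^N$ agree up to time $\sigma/N$. Let $T$ be an integer. If $\sigma\le NT$ and $X_\sigma^N\in O'$, then by convexity of $K$ the path $\tilde X^N$ lies in the closed set
\[
\{\phi:\ \phi([0,t])\subset K\text{ and }\phi(t)\in\overline{O'}\text{ for some }t\le T\}.
\]
On this set $S_T^K(\phi)\ge V(\phi(0),O'\cap\Delta^o)$, so Theorem \ref{thm:ld}(c) gives the required bound for this event.

Next choose $\delta>0$ so that $C=\{y\in K:\dist(y,K\setminus O)\le\delta\}$ misses $\clr$. If $\sigma>NT$, then either $\tilde X^N$ stays in $C$ on $[0,T]$, or one of the first $NT$ steps is longer than $\delta$. By Assumption \ref{as:noise} and Chebyshev's inequality, the second event has probability $O(e^{-sN})$ for every $s$. By Lemma \ref{lem:linger}, the exponential rate of decay of the first tends to infinity with $T$. Let $T\to\infty$.
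\end{proof}

\section{Quasipotential and Recurrence}\label{sec:qp}

We begin with the behavior of $V$ near the boundary and at infinity.

\begin{lemma}\label{lem:V}
\begin{enumerate}[(a)]
\item The function $V(\cdot,\dagger)$ is finite and continuous, and $V(x,\dagger)\le V(x,y)+V(y,\dagger)$. It is at most $\eps$ on $U_\eps\cap\Delta^o$, and it is the locally uniform limit of $V_K$ as $K\uparrow\Delta^o$.
\item If $0\le c<V(x,\dagger)$, then $\{y:V(x,y)\le c\}$ is compact and forward invariant. If $V(x,\dagger)>0$, then $V(x,y)=0$ for some $y\in\clr$.
\item If $V(x,\dagger)=0$, then $V_\partial(x)=0$.
\item Compact invariant subsets of $\Delta^o$ lie in $B_M(0)$. Hence $\clr$ is bounded and $\clr\setminus U_\eps$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x\in U_\eps$ be in the interior of a box $K$. A chain started near $x$ must leave $K$ in order to be absorbed. Assumption \ref{as:abs} and Theorem \ref{thm:ld}(c), applied to small balls around $x$, give $V_K(x)\le\eps$. The other claims follow from $V_K(x)\le V(x,y)+V_K(y)$ and Dini's theorem.

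(b) The set is closed and lies in a box, and $V(x,\cdot)$ does not increase along orbits. For the second claim, take $c=0$ and use Lemma \ref{lem:linger}.

(c) Suppose that $V_\partial(x)>c>0$, and let $R=\max(M,\|x\|)$. The set $\{V(x,\cdot)\le c\}$ has no limit point in $\partial\Delta$. So its intersection $C$ with the shell $\{R\le\|y\|\le R+1\}$ is compact. Since $\nabla_\zeta H(y,0)=G(y)$, Assumption \ref{as:drift} gives $s>0$ with $H(y,sy/\|y\|)\le0$ on $C$. Therefore $L(y,\beta)\ge s\langle y/\|y\|,\beta\rangle$ on $C$. A path from $x$ that crosses the shell thus costs at least $\min(c,s)$. Hence $\{V(x,\cdot)<\min(c,s)\}$ lies in a box, and $V(x,\dagger)>0$.

(d) A point $y$ of largest norm in such a set satisfies $\langle y,G(y)\rangle=0$.
\end{proof}

Assumption \ref{as:null} is used in the following way. Let $f:\clr\to\R$ satisfy $|f(x)-f(y)|\le\rho(x,y)$. Then $f(\clr)$ has Lebesgue measure zero. If $I$ is a nondegenerate compact interval and $f^{-1}(I)$ is compact, then $I$ contains an interval $[c,c']$ with $c<c'$ that misses $f(\clr)$. We call $[c,c']$ a \emph{gap} of $f$. For example, $V(x,\cdot)$ has a gap in every nondegenerate subinterval of $(0,V(x,\dagger))$.

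\begin{lemma}\label{lem:attr}
Suppose that Assumption \ref{as:null} holds and $V(x,\dagger)>0$. Then the flow has an attractor. Let $Q=\{y:V(x,y)=0\}$. If also $x\in\clr$ and $V(y,x)=0$ for all $y\in Q$, then $Q$ is a quasiattractor.
\end{lemma}

\begin{proof}
Let $[c,c']\subset(0,V(x,\dagger))$ be a gap of $V(x,\cdot)$, and put $E=\{V(x,\cdot)\le c'\}$. The compact set $\{c\le V(x,\cdot)\le c'\}$ misses $\clr$, and $V(x,\cdot)$ does not increase along orbits. By Lemma \ref{lem:linger}, some $\varphi_{T_0}$ maps $E$ into the open subset $\{V(x,\cdot)<c\}$. Hence $\Lambda=\bigcap_{t\ge0}\varphi_t(E)$ is an attractor.

Now let $x\in\clr$. There are arbitrarily long loops at $x$ of arbitrarily small cost: move to a nearby recurrent point, follow its orbit until a late close return, and move back. Under the last hypothesis, any $y,y'\in Q$ are therefore joined by arbitrarily long paths of arbitrarily small cost. Such paths stay in $E$. Given $\delta$ and $T$, cut a sufficiently cheap one into pieces with durations in $[T,2T]$, and apply Lemma \ref{lem:shadow}(a) to each piece. This shows that $y\leadsto y'$. The last piece also shows that $\dist(y',\varphi_T(E))<\delta$. Thus $Q\subset\Lambda\subset E$. Since $c'$ can be arbitrarily small, $Q$ is an intersection of attractors.
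\end{proof}

The next proof follows \cite{FFR}, where the quadratic estimate is credited to Mather and the covering lemma to Ferry.

\begin{proof}[Proof of Proposition \ref{prop:null}]
By continuity of $V$, the pseudometric $\rho$ vanishes on each $\omega$-limit set. This proves (a). By approximation with recurrent points, it also gives
\begin{equation}\label{eq:orbit}
\varphi_t(y)\in\clr\quad\text{and}\quad\rho(y,\varphi_t(y))=0
\end{equation}
whenever $y\in\clr$, $t\ge0$ and $\varphi_t(y)$ is defined.

We claim that for each box $K$ there is $C$ such that
\begin{equation}\label{eq:quad}
\rho(x,y)\le C\|x-y\|^2,\qquad x,y\in\clr\cap K.
\end{equation}
For $z$ in a larger box, positivity of the Hessian and convexity give $H(z,\zeta)-\langle\zeta,G(z)\rangle\ge c\min(\|\zeta\|^2,\|\zeta\|)$ with $c>0$. Hence $L(z,G(z)+\beta)\le\|\beta\|^2/(4c)$ for $\|\beta\|\le c$. Fix a small $t_0>0$, and let $x,y\in\clr\cap K$ be close. The path
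\[
\phi(t)=\varphi_t(y)+(1-t/t_0)(x-y),\qquad 0\le t\le t_0,
\]
satisfies $\|\dot\phi-G(\phi)\|=O(\|x-y\|)$, so $V(x,\varphi_{t_0}(y))=O(\|x-y\|^2)$. With \eqref{eq:orbit} and symmetry, this proves \eqref{eq:quad} for close points. For the others, use that $\rho$ is bounded on $K\times K$.

Next let $\psi:[0,1]^2\to\R^d$ be Lipschitz. We show that $\clr\cap K\cap\psi([0,1]^2)$ has zero length. On the compact set $\Pi=\psi^{-1}(\clr\cap K)$, measure diameters by $\rho(\psi(s),\psi(t))\le C\|s-t\|^2$. Divide $[0,1]^2$ into $n^2$ equal squares, and each square into $k^2$ equal subsquares. Call a square full if all its subsquares meet $\Pi$. Two points of $\Pi$ in a full square are joined by at most $2k$ steps in $\Pi$, each of Euclidean length at most $3/(nk)$. So the full squares contribute at most $18C/k$ to the sum of the diameters. Any other square that meets $\Pi$ contributes at most $2C/n^2$, and contains a subsquare lying in $\{0<\dist(\cdot,\Pi)\le2/n\}$. These squares contribute in total at most $2Ck^2$ times the area of that set. Let $n\to\infty$ and then $k\to\infty$.

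This proves (b), and in case (c) it shows that the zeros of $G$ form a set of zero length. If $d=3$ and $G(x)\ne0$, the orbits of all points near $x$ cross a fixed planar square. By \eqref{eq:orbit}, the part of $\clr$ near $x$ has zero length too. Countably many such neighborhoods cover $\{G\neq0\}$, which proves (c). Finally, an analytic $G$ is not identically zero, by Assumption \ref{as:drift}. So each of its zeros is a regular zero of one of the countably many functions $\partial^\alpha G_i$, and the regular zeros of each form a smooth surface.
\end{proof}

\section{The Depth Function}\label{sec:depth}

Let $\cll$ be the set of functions $u:\clr\to[0,\infty)$ with $u(x)-u(y)\le V(x,y)$ for all $x,y$. Let $\cll_0$ consist of those that also satisfy $u\le V(\cdot,\dagger)$. We apply these terms to functions on $\Delta^o$ by restriction.

\begin{defn}
A \emph{cut} is a nonempty, compact, relatively open subset $A$ of $\clr$ that is a union of classes. For $u\in\cll$, with $B=\clr\setminus A$, put
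\[
\Out_u(A)=\sup_{a\in A}\,[u(a)-V(a,B\cup\{\dagger\})],\qquad \In_u(A)=\max\Big\{0,\ \sup_{b\in B}\,[u(b)-V(b,A)]\Big\}.
\]
We call $u$ \emph{balanced} if $\Out_u(A)=\In_u(A)$ for every cut $A$.
\end{defn}

Both quantities are finite. The following comparison principle is our uniqueness tool.

\begin{lemma}\label{lem:comp}
Let $u\in\cll_0$, $v\in\cll$ and $y\in\clr$. Suppose that $\Out_u(A)\le\In_u(A)$ and $\Out_v(A)\ge\In_v(A)$ for every cut $A$ containing $y$. Suppose also that the positive values of $u-v$ form a Lebesgue null set, as they do under Assumption \ref{as:null}. Then $u(y)\le v(y)$.
\end{lemma}

\begin{proof}
The function $f=u-v$ satisfies $|f(x)-f(x')|\le\rho(x,x')$. Since $f\le V(\cdot,\dagger)$, the set $\{f\ge c\}$ is compact for $c>0$, by Lemma \ref{lem:V}(a),(d). If $f(y)>0$, there is thus a gap $[c,c']\subset(0,f(y))$. The set $A=\{f>c\}=\{f\ge c'\}$ is a cut containing $y$, and
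\begin{equation}\label{eq:comp}
\Out_u(A)\ge\Out_v(A)+c'>\In_v(A)+c\ge\In_u(A).
\end{equation}
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:depth}]
If $\clr$ is empty, take $D=0$. Otherwise let $Z\subset\clr$ be finite and nonempty, and put $V(\dagger,\cdot)=0$ and $d_Z(\dagger)=0$. Consider the chain on $Z\cup\{\dagger\}$ with transition probabilities $p_k(x,y)=(|Z|+1)^{-1}e^{-kV(x,y)}$ for $x\neq y$. By the Markov chain tree formula \cite[Chapter 6, Lemma 3.1]{FW}, its stationary probability $\pi_k(y)$ is proportional to the sum, over spanning trees directed toward $y$, of the products of $p_k$ along the edges. The cheapest tree directed toward $\dagger$ costs $m_Z(Z)$. The cheapest tree directed toward $y\in Z$ costs $m_Z(Z\setminus\{y\})$, since the edge $\dagger\to y$ is free. Hence
\[
\frac1k\log\frac{\pi_k(y)}{\pi_k(\dagger)}\longrightarrow d_Z(y).
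\]
From $\pi_k(x)p_k(x,y)\le\pi_k(y)$ we get $d_Z(x)-d_Z(y)\le V(x,y)$ on $Z\cup\{\dagger\}$. It follows that $D_Z=d_Z$ on $Z$ and that, on all of $\Delta^o$,
\begin{equation}\label{eq:lip}
0\le D_Z\le V(\cdot,\dagger),\qquad D_Z(x)-D_Z(y)\le V(x,y).
\end{equation}
The stationary fluxes into and out of a nonempty set $E\subset Z$ are equal. Taking exponents gives
\begin{equation}\label{eq:finbal}
\max_{a\in E,\ b\in(Z\setminus E)\cup\{\dagger\}}[D_Z(a)-V(a,b)]=\max\Big\{0,\ \max_{b\in Z\setminus E,\ a\in E}[D_Z(b)-V(b,a)]\Big\}.
\end{equation}

By \eqref{eq:lip}, every subsequence of $D_{Z_n}$ has a locally uniform limit point $D\in\cll_0$. The convergence is uniform on $\clr$, by Lemma \ref{lem:V}(a),(d). Let $A$ be a cut. As $A$ and $\clr\setminus A$ are relatively open, $Z_n$ becomes dense in each. Passing to the limit in \eqref{eq:finbal} with $E=A\cap Z_n$ shows that $D$ is balanced. Also, $D$ inherits from the $D_{Z_n}$ the identity
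\begin{equation}\label{eq:ext}
D(z)=\max\Big\{0,\ \sup_{x\in\clr}\,[D(x)-V(x,z)]\Big\},\qquad z\in\Delta^o.
\end{equation}
By Lemma \ref{lem:comp}, $\cll_0$ has only one balanced element. So $D$ depends neither on the subsequence nor on the sets $Z_n$.

If $Z$ meets every class, then \eqref{eq:finbal} says that $D_Z$ is balanced, because each term depends only on the classes of $a$ and $b$. Thus $D=D_Z$. Finally, $D\le\eps$ on $U_\eps\cap\Delta^o$, so $D$ extends continuously by zero to $\partial\Delta$. By \eqref{eq:ext} and Lemma \ref{lem:V}(d), it attains its maximum on $\clr$.
\end{proof}

We note that the supremum in \eqref{eq:ext} is attained whenever it is positive. The same is true for any element of $\cll_0$ in place of $D$.

\section{Asymptotic Behavior of QSD}\label{sec:qsd}

In this section $\{\mu_N\}$ is a tight sequence of QSD, and Assumption \ref{as:null} is not used. By \eqref{eq:qsd},
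\begin{equation}\label{eq:exc}
\PP_{\mu_N}(X_k^N=y)\le\mu_N(y),\qquad y\in\Delta_N^o,\ k\ge0.
\end{equation}
With Assumption \ref{as:abs}, this shows that $\mu_N$ charges every point of $\Delta_N^o$. Hence $q_N>0$ for large $N$.

Every subsequence has a further subsequence along which $-\frac1N\log q_N$ has a limit $\gamma\in[0,\infty]$, and $\frac1N\log\mu_N(B)$ has a limit for each $B$ in a countable base of $\Delta^o$. By \cite[Theorem 4.1.11]{DZ}, there is then a lower semicontinuous $W:\Delta^o\to[0,\infty]$ such that
\[
\liminf_N\frac1N\log\mu_N(O)\ge-\inf_OW,\qquad\limsup_N\frac1N\log\mu_N(C)\le-\inf_CW
\]
for open $O\subset\Delta^o$ and compact $C\subset\Delta^o$. We call $(W,\gamma)$ a \emph{limit pair}. We fix one, take all limits along its subsequence, and define
\[
\gamma_0=\min\Big\{\gamma,\ \inf_{x\in\clr}\,[W(x)+V(x,\dagger)]\Big\}.
\]
The arguments for parts (b) and (c) below are taken from \cite{FS,BFW}.

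\begin{lemma}\label{lem:W}
\begin{enumerate}[(a)]
\item $W(y)\le W(x)+V(x,y)$ for all $x,y\in\Delta^o$.
\item For large $N$, $\mu_N(U_\eps)\le Nq_Ne^{\eps N}$. Hence $W\ge\gamma-\eps$ on $U_\eps\cap\Delta^o$, and $\gamma\le W+V_\partial$ on $\Delta^o$. Under \eqref{eq:inf}, $\gamma_0=\gamma$.
\item If the flow has an attractor, then $\gamma>0$.
\item If $\gamma>0$, then $W$ is finite and continuous, $W$ has a zero, and $0<\gamma_0\le\gamma<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Combine \eqref{eq:exc} with Lemma \ref{lem:lower}, and let $O$ shrink to $y$.

(b) We have $Nq_N\ge\PP_{\mu_N}(\tau^N\le N)\ge\mu_N(U_\eps)e^{-\eps N}$. The rest follows from this and (a).

(c) An attractor has a relatively compact open neighborhood $O$ with $\varphi_T(\overline O)\subset O$ for some integer $T\ge1$. By Lemma \ref{lem:shadow}(b),
\[
\lambda_N^T\mu_N(O)=\PP_{\mu_N}(X^N_{NT}\in O)\ge(1-e^{-cN})\mu_N(O)
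\]
for large $N$. As $\mu_N(O)>0$, we get $q_N\le1-\lambda_N\le e^{-cN}$.

(d) Take $0<\eps<\gamma$. Then $\mu_N(U_\eps)\to0$. By tightness, some compact subset of $\Delta^o$ has mass at least $1/2$ for large $N$, so $W$ has a zero. By (a), $W$ is finite and continuous, and by (b), $\gamma<\infty$. The continuous function $W+V(\cdot,\dagger)$ has no zero, by (b) and Lemma \ref{lem:V}(c). It is at least $\gamma-\eps$ on $U_\eps\cap\Delta^o$, and $\clr\setminus U_\eps$ is compact. Hence $\gamma_0>0$.
\end{proof}

We come to the flux inequalities.

\begin{lemma}\label{lem:flux}
Suppose that $\gamma>0$. Let $A\subset\Delta^o$ be nonempty and compact. Let $B\subset\Delta^o\setminus A$ be bounded and closed in $\Delta^o$, with $\clr\subset A\cup B$. Put
\[
I^{\rm out}=\inf_{a\in A}\,[W(a)+V(a,B\cup\{\dagger\})],\qquad I^{\rm in}=\inf_{b\in B}\,[W(b)+V(b,A)].
\]
Then
\begin{align}
I^{\rm out}&\le\min\Big\{I^{\rm in},\ \gamma+\min_AW\Big\},\label{eq:flux1}\\
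I^{\rm out}&\ge\min\Big\{I^{\rm in},\ \gamma,\ \inf_{A\cup B}\,[W+V(\cdot,\dagger)]\Big\}.\label{eq:flux2}
\end{align}
\end{lemma}

\begin{proof}
Let $K$ be a box with $A$ in its interior. For small $r$ the sets
\[
O_1=\cln^r(A),\qquad O_2=\cln^r(B)\cap K,\qquad O_3=\Delta\setminus K
\]
are disjoint. Their union $O$ is open and contains $\clr$. Let $\sigma$ be as in Lemma \ref{lem:exc}. It is finite $\PP_{\mu_N}$-almost surely, since $q_N>0$. Define
\[
J_{ij}=\PP_{\mu_N}(X_0^N\in O_i,\ X^N_\sigma\in O_j).
\]

For $i=1,2$, let $h_i(x)$ be the probability that the first visit to $O$ at a time $k\ge0$, starting from $x$, is in $O_i$. Then $h_i=1_{O_i}$ on $O$. The function $\EE_xh_i(X_1^N)=\PP_x(X_\sigma^N\in O_i)$ agrees with $h_i$ off $O$. By \eqref{eq:qsd}, its integral against $\mu_N$ is $(1-q_N)\mu_N(h_i)$. Subtracting gives $q_N\mu_N(h_i)=\mu_N(O_i)-\sum_jJ_{ji}$, that is,
\[
\sum_{j\ne i}J_{ij}=\sum_{j\ne i}J_{ji}+q_N\mu_N(h_i),\qquad i=1,2.
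\]
Adding these two identities shows that $J_{31}\le J_{13}+J_{23}$. The identity for $i=1$ now yields
\begin{equation}\label{eq:J}
J_{21}+J_{31}+q_N\mu_N(O_1)\ \le\ J_{12}+J_{13}\ \le\ J_{21}+J_{13}+J_{23}+q_N.
\end{equation}

We next bound the fluxes from below. Suppose that $X_0^N\in O_1$ and $X_k^N\in O_2\cup O_3$. Then at some time $m<k$ the chain is in $O_1$ and its next visit to $O$ is in $O_2\cup O_3$. By \eqref{eq:exc} and the Markov property, this has probability at most $k(J_{12}+J_{13})$. In the same way, since $\partial\Delta$ is absorbing,
\[
\PP_{\mu_N}(X_0^N\in O_2\cup O_3,\ X_k^N\in O_1)\le k(J_{21}+J_{31}).
\]
Lemma \ref{lem:lower} and the inequality $V_K\le V(\cdot,\dagger)$ now give
\[
\liminf_N\frac1N\log(J_{12}+J_{13})\ge-I^{\rm out},\qquad\liminf_N\frac1N\log(J_{21}+J_{31})\ge-I^{\rm in}.
\]

For upper bounds, let $i\in\{1,2\}$, cover $\overline{O_i}$ by finitely many small closed balls, and apply Lemma \ref{lem:exc} to each. By continuity of $W$ and $V$,
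\[
\limsup_N\frac1N\log J_{ij}\le-e_{ij},\qquad e_{ij}=\inf_{x\in O_i}\,[W(x)+V(x,O_j\cap\Delta^o)].
\]
Inserting these bounds in \eqref{eq:J}, we obtain
\begin{equation}\label{eq:e}
\min\{e_{12},e_{13}\}\le\min\Big\{I^{\rm in},\ \gamma+\min_AW\Big\},\qquad I^{\rm out}\ge\min\{e_{21},e_{13},e_{23},\gamma\}.
\end{equation}

Let $r\to0$. By compactness of $K$, \eqref{eq:e} remains true with $O_1$ and $O_2$ replaced by $A$ and $B\cap K$ in the definition of $e_{ij}$. After this replacement, $e_{12}\ge\inf_A[W+V(\cdot,B)]$ and $e_{21}\ge I^{\rm in}$. Now let $K\uparrow\Delta^o$. By Lemma \ref{lem:V}(a), $e_{13}\to\min_A[W+V(\cdot,\dagger)]$. On the compact set $B\setminus U_\eps$ we have $V_K\to V(\cdot,\dagger)$ uniformly, and on $B\cap U_\eps$ we have $W\ge\gamma-\eps$. Hence
\[
\liminf_{K\uparrow\Delta^o}e_{23}\ge\min\Big\{\gamma,\ \inf_B\,[W+V(\cdot,\dagger)]\Big\}.
\]
Both claims now follow from \eqref{eq:e}.
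\end{proof}

When $A$ is a cut, we always apply this lemma with $B=\clr\setminus A$.

\begin{corollary}\label{cor:sub}
Suppose that $\gamma>0$, and let $u=(\gamma_0-W)^+$. Then $u\in\cll_0$, and $\Out_u(A)\le\In_u(A)$ for every cut $A$. If $z\in\Delta^o$ and $u(z)>0$, then $u(z)=u(x)-V(x,z)$ for some $x\in\clr$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:W}(a) and the definition of $\gamma_0$ give $u\in\cll_0$. For a cut $A$, \eqref{eq:flux2} reads $I^{\rm out}\ge\min\{I^{\rm in},\gamma_0\}$. Hence
\[
\Out_u(A)\le(\gamma_0-I^{\rm out})^+\le(\gamma_0-I^{\rm in})^+=\In_u(A).
\]

For the last claim we may assume that $z\notin\clr$. Since $W(z)<\gamma_0\le\gamma$, Lemmas \ref{lem:W}(b) and \ref{lem:V}(c) give $V(z,\dagger)>0$. Apply \eqref{eq:flux2} with $A=\{z\}$ and $B=\clr$. By Lemma \ref{lem:V}(b), $I^{\rm out}=W(z)$. Thus
\[
W(z)\ge\min\{I^{\rm in},\ \gamma_0,\ W(z)+V(z,\dagger)\},
\]
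which forces $W(z)\ge I^{\rm in}$. So $u(z)\le\sup_{x\in\clr}[u(x)-V(x,z)]$, and this positive supremum is attained. The reverse inequality follows from Lemma \ref{lem:W}(a).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It suffices to prove the assertions along a subsequence with a limit pair $(W,\gamma)$. When $\gamma>0$ we put $u=(\gamma_0-W)^+$.

\begin{lemma}\label{lem:key}
Suppose that Assumption \ref{as:null} holds and $\gamma>0$. Then $u\le D$ on $\Delta^o$, and $0<\gamma_0\le\Gamma\le\gamma$.
\end{lemma}

\begin{proof}
Since $D$ is balanced, Corollary \ref{cor:sub} and Lemma \ref{lem:comp} give $u\le D$ on $\clr$. The last claim of the corollary and \eqref{eq:ext} extend this to $\Delta^o$. Evaluating at a zero of $W$ gives $\gamma_0\le\Gamma$.

Now fix $y\in\clr$, and let $v=(\gamma+W(y)-W)^+\in\cll$. For a cut $A$ containing $y$, \eqref{eq:flux1} gives
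\[
\Out_v(A)\ge\gamma+W(y)-I^{\rm out}\ge\max\{\gamma+W(y)-I^{\rm in},\ 0\}=\In_v(A).
\]
By Lemma \ref{lem:comp}, $D(y)\le v(y)=\gamma$. Hence $\Gamma\le\gamma$.
\end{proof}

\emph{Proof of (a) and (c).} If there is an attractor, then $\gamma>0$ by Lemma \ref{lem:W}(c). If $\gamma>0$, then $\Gamma>0$ by Lemma \ref{lem:key}. If $\Gamma>0$, then $V(x,\dagger)\ge D(x)>0$ for some $x$, and Lemma \ref{lem:attr} gives an attractor. So these three properties are equivalent. It follows that $\gamma\ge\Gamma$ in all cases, which proves (a), and that (c) holds when $\Gamma=0$.

Suppose that $\Gamma>0$ and \eqref{eq:inf} holds. Then $\gamma_0=\gamma$, so Lemma \ref{lem:key} gives $\gamma=\Gamma$ and $W\ge\Gamma-D$. For compact $C\subset\Delta$, use this bound on $C\setminus U_\eps$ and Lemma \ref{lem:W}(b) on $C\cap U_\eps$. Letting $\eps\to0$ proves (c).

\emph{Proof of (b).} Suppose that $\mu_N\to\mu$ along the subsequence. Since $\gamma>0$, we have $\mu(U_\eps)=0$ for $\eps<\gamma$. So the support of $\mu$ lies in $\Delta^o$, and hence in $\{W=0\}$.

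Let $W(z)=0$. By Corollary \ref{cor:sub} there is $x\in\clr$ with $W(x)=0$ and $V(x,z)=0$. Thus $z$ lies in $Q=\{V(x,\cdot)=0\}$, and $V(x,\dagger)\ge\gamma_0>0$. By Lemma \ref{lem:attr}, $Q$ is a quasiattractor provided that $V(y,x)=0$ for every $y\in Q$.

Suppose instead that $y\in Q$ and $V(y,x)>0$. Since $V(y,\dagger)\ge V(x,\dagger)>0$, the function $V(y,\cdot)$ has a gap with
\[
0<c<c'<\min\{V(y,x),V(y,\dagger)\}.
\]
Let $A=\{a\in\clr:V(y,a)<c\}$. By Lemma \ref{lem:V}(b), $A$ is a cut and contains a point $a$ with $V(y,a)=0$. As $x\notin A$, we get $I^{\rm in}\le W(x)+V(x,a)=0$. On the other hand, the triangle inequality gives $I^{\rm out}\ge c'-c>0$. This contradicts \eqref{eq:flux1}.

It remains to prove invariance. The set $\{W=0\}$ is forward invariant. It is compact, because it misses $U_\eps$ and, by Lemma \ref{lem:V}(d), lies in $B_M(0)$. Given $t>0$, take a compact neighborhood $C$ of this set whose orbits exist on $[0,t]$. Then $\mu_N(C)\to1$ and $Nq_N\to0$. For bounded uniformly continuous $f$, \eqref{eq:qsd} and Lemma \ref{lem:shadow}(b) give
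\[
\mu_N(f)=\EE_{\mu_N}f(X^N_{\lfloor Nt\rfloor})+o(1)=\int_Cf\circ\varphi_t\,d\mu_N+o(1).
\]
Therefore $\mu(f)=\mu(f\circ\varphi_t)$.

\emph{Proof of (d).} Here $u=(\Gamma-W)^+$, and it suffices to show that $f=D-u\ge0$ vanishes on $\Omega$. At a zero $z_0$ of $W$ we have $u(z_0)=D(z_0)=\Gamma$, so $z_0\in\Omega$ and $f(z_0)=0$. Suppose that $f(z)>0$ for some $z\in\Omega$. Join $z_0$ to $z$ by a path in $\Omega$, and let $m>0$ be the minimum of $D$ along it. Take a gap $[c,c']\subset(0,\min\{m,f(z)\})$ of $f|_{\clr}$, and put $A=\{x\in\clr:f(x)>c\}$.

Choose $y$ on the path with $c<f(y)<c'$. Then $D(y)\ge m$ and $u(y)>0$. By \eqref{eq:ext}, Corollary \ref{cor:sub} and Lemma \ref{lem:V}(b), there are $a,b,x\in\clr$ with
\[
D(y)=D(a)-V(a,y),\qquad u(y)=u(b)-V(b,y),\qquad V(y,x)=0.
\]
Since $u(y)\ge u(a)-V(a,y)$ and $D(y)\ge D(b)-V(b,y)$, we have $f(a)\ge f(y)\ge f(b)$. Thus $A$ is a cut, $a\in A$ and $b\notin A$. If $x\in A$, then $\In_u(A)\ge u(b)-V(b,x)\ge u(y)>0$. If $x\notin A$, then
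\[
\In_u(A)\ge\In_D(A)-c=\Out_D(A)-c\ge D(a)-V(a,x)-c\ge m-c>0.
\]
In both cases $\In_u(A)>0$, so $\In_u(A)=\Gamma-I^{\rm in}$. By \eqref{eq:flux1}, $\In_u(A)\le\Gamma-I^{\rm out}\le\Out_u(A)$. Now \eqref{eq:comp}, with $(D,u)$ in place of $(u,v)$, gives $\Out_D(A)>\In_D(A)$. This is impossible, because $D$ is balanced. \qed

\section{Proof of Theorem \ref{thm:bp}}\label{sec:bp}

\subsection{Verification of the assumptions}

Let $\theta(\cdot|x)$ be obtained from $\theta^N(\cdot|x)$ by replacing each Binomial variable by a Poisson variable with mean $x_i$. Then
\begin{equation}\label{eq:H}
H(x,\zeta)=\sum_{i=1}^d\big[F_i(x)(e^{\zeta_i}-1)+x_i(e^{-\zeta_i}-1)\big].
\end{equation}
In $H^N$ the last term is replaced by $Nx_i\log(1+(e^{-\zeta_i}-1)/N)$. So $H^N\le H$, and Assumption \ref{as:noise} holds. Assumption \ref{as:drift} holds because $F$ is bounded and Lipschitz.

All one-step transition probabilities within $\Delta_N^o$ are positive for $N\ge2$. Let $\ell$ be a Lipschitz constant of $F$, so that $F_i(x)\le\ell x_i$. Suppose that $x_i<\delta$. While the $i$th coordinate is below $\delta$, the births of type $i$ can be generated by thinning independent Poisson$(\ell\delta)$ variables. The first $N$ of these all vanish with probability $e^{-N\ell\delta}$. Independently, each initial particle dies within $N$ steps with probability at least $1-e^{-1}>e^{-1}$. Hence $\PP_x(\tau^N\le N)\ge e^{-N(\ell+1)\delta}$, which gives Assumption \ref{as:abs}.

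Write $|x|=\sum_ix_i$ and let $a\ge\sup|F|$. Then $H(x,\one)\le2a-|x|/2$. So $L(x,\beta)\ge\langle\one,\beta\rangle$ when $|x|\ge4a$, and
\[
V(x,y)\ge|y|-\max\{|x|,4a\}.
\]
This proves \eqref{eq:inf}.

\subsection{Existence and tightness of QSD}

Fix $N\ge2$. Restrict the transition matrix to $\{x\in\Delta_N^o:|x|\le n\}$, where $n\ge d$. Let $r_n\le1$ be its Perron eigenvalue, and let $\nu_n$ be the left eigenvector of mass one. The diagonal entry at $\one/N$ shows that $r_n\ge p_0$, where $p_0=2^{-d}e^{-a}$. Choose $R$ with $e^{2a-R/2}\le p_0/2$, and put $\psi(x)=e^{N|x|}$. Then
\[
\EE_x\psi(X_1^N)\le e^{H(x,\one)}\psi(x)\le\tfrac12p_0\psi(x)+e^{2a+NR}.
\]
Integration against $\nu_n$ gives $p_0\nu_n(\psi)\le\frac12p_0\nu_n(\psi)+e^{2a+NR}$. So the $\nu_n$ are tight on $\Delta_N^o$. Along a subsequence, $r_n$ converges and $\nu_n$ converges in total variation. The limit $\mu_N$ satisfies \eqref{eq:qsd} and
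\begin{equation}\label{eq:tight}
\int e^{N|x|}\,\mu_N(dx)\le2p_0^{-1}e^{2a+NR}.
\end{equation}
Hence $\{\mu_N\}$ is tight. Note that $p_0$ and $R$ depend only on $a$ and $d$. \qed

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

We construct a potential well whose bottom is joined to its rim by an arc of equilibria. We then approximate the drift in two ways. One preserves the well, and the other turns the arc into an orbit that leads out of it.

\subsection{Models with a potential}

Let $b(s)=\min(2s,1)$ for $0\le s\le1$ and $b(s)=\min(s,2)$ for $s\ge1$. The function $\Phi_0(s)=\int_1^s\log(t/b(t))\,dt$ is nonnegative and vanishes on $[1,2]$. It tends to $1/2$ as $s\to0$ and to $\infty$ as $s\to\infty$.

Let $\Sigma=[1,2]^d$. Let $B'$ and $B''$ be open balls with disjoint closures in the interior of $\Sigma$, and put $\Sigma_0=\Sigma\setminus(B'\cup B'')$. Call $w\in C^2(\R^d)$ \emph{admissible} if $w\le1/2$ and $w=0$ outside $B'\cup B''$. For such $w$ define
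\begin{equation}\label{eq:pot}
\Phi(x)=\sum_i\Phi_0(x_i)+w(x),\qquad F_i(x)=b(x_i)e^{-\partial_iw(x)}.
\end{equation}
This $F$ satisfies the hypotheses of Theorem \ref{thm:bp}, and $F_i=x_ie^{-\partial_i\Phi}$ on $\Delta^o$.

\begin{lemma}\label{lem:pot}
For admissible $w$, the set $\clr$ is the set of critical points of $w$ in $\Sigma$, and $\Sigma_0$ lies in one class. The function $v=(1/2-\Phi)^+$ belongs to $\cll_0$ and is balanced. If Assumption \ref{as:null} holds, then $D=v$ on $\clr$ and $D\le v$ on $\Delta^o$.
\end{lemma}

\begin{proof}
We have $\langle\nabla\Phi,G\rangle=\sum_ix_i\,\partial_i\Phi\,(e^{-\partial_i\Phi}-1)<0$ unless $\nabla\Phi=0$. This identifies $\clr$. Any two points of $\Sigma_0\subset\clr$ are joined by a rectifiable path in $\Sigma_0$. Subdividing it and using \eqref{eq:quad} shows that $\rho=0$ on $\Sigma_0$.

By \eqref{eq:H}, $H(x,\zeta)=H(x,\nabla\Phi(x)-\zeta)$. Hence $L(x,\beta)=L(x,-\beta)+\langle\nabla\Phi(x),\beta\rangle$, and reversing paths gives
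\begin{equation}\label{eq:rev}
V(x,y)=V(y,x)+\Phi(y)-\Phi(x).
\end{equation}
So $v(x)-v(y)\le V(x,y)$ on $\Delta^o$. Also $v\le V(\cdot,\dagger)$, because $\liminf\Phi(y)\ge1/2$ as $y$ leaves all boxes. The orbit of $(s,1,\dots,1)$, $0<s<1$, tends to $\one$. Running it backward gives
\begin{equation}\label{eq:half}
V(\one,\dagger)=V_\partial(\one)=1/2,
\end{equation}
and the paths used here avoid the interior of $\Sigma$.

Let $A$ be a cut and $B=\clr\setminus A$. By \eqref{eq:rev}, $v(x)-V(x,x')=v(x')-V(x',x)$ on $\clr$. Since $v\le V(\cdot,\dagger)$, it follows that $\In_v(A)=\max\{0,\Out_v(A)\}$. So it suffices to show that $\Out_v(A)\ge0$. If $\one\in A$, this follows from \eqref{eq:half}. Otherwise $A$ and $B$ are both nonempty and compact. The cube $\Sigma$ is invariant, so the closed sets $\{V(\cdot,A)=0\}$ and $\{V(\cdot,B)=0\}$ cover it. As it is connected, there are $y\in\Sigma$, $x\in A$ and $x'\in B$ with $V(y,x)=V(y,x')=0$. Then
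\[
V(x,x')\le V(x,y)=\Phi(y)-\Phi(x)\le v(x),
\]
so $\Out_v(A)\ge0$. The last assertion follows from Lemma \ref{lem:comp} and \eqref{eq:ext}.
\end{proof}

\subsection{Construction of the potential}

We use two classical facts. First, there is a $C^2$ function on $\R^3$ that is not constant on some arc of its critical points \cite{Whitney}; see also \cite{Hajlasz}. Second, smooth Morse functions on an open set $O\subset\R^d$ are dense in $C^2(O)$ for the strong topology \cite[Chapters 2 and 6]{Hirsch}. That is, the errors in all derivatives of order at most two can be made smaller than any given positive continuous function on $O$. If these errors are below $\dist(x,\R^d\setminus O)^3$, then changing a $C^2$ function on $O$ in this way leaves it $C^2$ on $\R^d$.

\begin{lemma}\label{lem:w}
Let $d\ge3$. There are balls $B',B''$, an admissible $w$, and an arc $\clc$ of critical points of $w$ in the interior of $\Sigma$, joining a point $p$ to a point of $\Sigma_0$, such that:
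\begin{enumerate}[(a)]
\item $w(p)=-1$, $-1<w\le1/4$ elsewhere, and $w\le0$ on $\clc$;
\item $w$ has at most countably many critical points in $(B'\setminus\clc)\cup B''$;
\item the flow given by \eqref{eq:pot} has an attractor, and $p$ lies in no quasiattractor.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard Whitney's function $w_0$ as a function on $\R^d$. Choose a subarc $\clc$ of its critical arc, from $p$ to $p'\ne p$, such that $w_0>w_0(p)$ on $\clc\setminus\{p\}$. Let $g:\R\to[-1,0]$ be smooth, equal to $-1$ exactly at $w_0(p)$, and zero near $w_0(p')$. Let $\chi:\R^d\to[0,1]$ be smooth and compactly supported, with $\{\chi=1\}=\clc$. Then $w=\chi\,g(w_0)$ is critical on $\clc$, takes values in $[-1,0]$, and equals $-1$ only at $p$.

This function vanishes on an open ball that contains $p'$ and whose center is not on $\clc$. Compose it with the inversion in this ball, extending by zero at the center. The new function is $C^2$ and vanishes outside the ball, and the image of $p'$ lies outside the closed ball. After a similarity, the closed ball and the arc lie in the interior of $\Sigma$. Call the ball $B'$, and keep the other names.

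Next replace $w$ on $B'\setminus\clc$ by a Morse function, with errors also smaller than $\min\{1+w,1/4\}$. Finally, take a small ball $B''=B_r(p'')$ whose closure lies in the interior of $\Sigma$ and misses $\overline{B'}\cup\clc$. On it set $w(x)=-\frac12(1-\|x-p''\|^2/r^2)^3$. Then (a) and (b) hold.

The set $\{p''\}$ is an attractor, and it attracts every point of $B''$. The compact connected set $\clc\cup\Sigma_0$ consists of equilibria and contains $p$ and $\partial B''$. Hence $p\leadsto p''$. A quasiattractor containing $p$ would thus contain $p''$, and we would have $p''\leadsto p$. This is impossible, because $\{p''\}$ is an attractor.
\end{proof}

\subsection{Completing the proof}

Let $F$ be given by \eqref{eq:pot} and Lemma \ref{lem:w}. We define two sequences of birth functions, indexed by $k$, that converge uniformly to $F$ and equal $F$ outside the interior of $\Sigma$. For each of these functions we use the QSD constructed in Section \ref{sec:bp}, and we mark the associated quantities by a superscript $k$.

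\emph{First sequence.} Replace $w$ on $B'$ by a Morse function, with errors less than $1/(4k)$. This gives an admissible $w_k$, and a birth function through \eqref{eq:pot}. By Lemma \ref{lem:pot} there are at most countably many classes, so Theorem \ref{thm:main} applies. We have $\Gamma^k=1/2-\min w_k\to3/2$. The set $\{D^k=\Gamma^k\}$ lies in the set of minimizers of $w_k$, and hence in a ball $B_{r_k}(p)$ with $r_k\to0$. So there is $N_k$ such that, for $N\ge N_k$,
\begin{equation}\label{eq:first}
\Big|\frac1N\log q_N^k+\Gamma^k\Big|\le\frac1k,\qquad\mu_N^k(B_{r_k}(p))\ge1-\frac1k.
\end{equation}

\emph{Second sequence.} Join $p$ to $\one$ by a path that runs along $\clc$ and then within $\Sigma_0$. Since $d\ge3$, this path can be approximated uniformly within $1/k$ by a smooth embedded arc $\clc_k$ in the interior of $\Sigma$. As $G$ vanishes on the path, $\|G\|=O(1/k)$ near $\clc_k$. Take a smooth vector field of norm at most $1/k$ that is nonzero and forward tangent along $\clc_k$. Interpolate between it and $G$ with a cutoff supported near $\clc_k$. We obtain a Lipschitz field $G^k$, with $\sup\|G^k-G\|=O(1/k)$, for which $\clc_k$ is a piece of an orbit. For large $k$, the birth function $G^k(x)+x$ satisfies the hypotheses of Theorem \ref{thm:bp}.

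From $x\in\Sigma$ one can move along a segment to $\clc_k$, follow $\clc_k$ at no cost, move along a segment to $\one$, and continue as in \eqref{eq:half}. Hence, with $C$ independent of $k$,
\[
V_\partial^k(x)\le1/2+C\big(\dist(x,\clc)+1/k\big),\qquad x\in\Sigma.
\]
Let $E_j=\{x\in\Sigma:\dist(x,\clc)\le1/j\}$. By Lemma \ref{lem:W}, every limit pair of the $k$th model satisfies $\gamma<\infty$ and $\gamma\le W+V^k_\partial$. So, after increasing $N_k$,
\begin{equation}\label{eq:second}
\mu_N^k(E_j)\le q_N^k\,e^{N(1/2+3C/j)},\qquad j\le k,\ N\ge N_k.
\end{equation}

Choose $k(N)\to\infty$ so slowly that $N\ge N_{k(N)}$ for large $N$. Let $F^N$ be the $k(N)$th function of the first sequence if $N$ is even, and of the second if $N$ is odd. Let $\mu_N$ be the corresponding QSD. The verification in Section \ref{sec:bp} gives Assumptions \ref{as:noise}--\ref{as:abs} and \eqref{eq:inf}, with $H$ and $V$ determined by $F$. Tightness follows from \eqref{eq:tight}. By \eqref{eq:first}, along even $N$ we have $\mu_N\to\delta_p$ and $-\frac1N\log q_N\to3/2$. With Lemma \ref{lem:w}(c), this proves (a).

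For (b), let $(W,\gamma)$ be a limit pair along odd $N$. We show that $\gamma<3/2$, and may assume that $\gamma>0$. Put $u=(\gamma-W)^+$ and $v=(1/2-\Phi)^+$. Each $E_j$ is a neighborhood of $\clc$, so \eqref{eq:second} gives $u\le1/2\le v$ on $\clc$. Countably many classes cover $\clr\setminus\clc$. Hence $u-v$ takes at most countably many positive values on $\clr$. Corollary \ref{cor:sub} and Lemmas \ref{lem:pot} and \ref{lem:comp} now give $u\le v$ on $\clr$. By Lemma \ref{lem:W}(d) and Corollary \ref{cor:sub}, $u$ takes the value $\gamma$ at some point of $\clr$. But $u(p)\le1/2$, and $u\le v<3/2$ on $\clr\setminus\{p\}$. Thus $\gamma<3/2$. \qed

\end{document}
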